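\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
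\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Supports and Chow groups]{Supports of modules of finite projective
dimension and the Chow groups of an isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D05, 13D15; Secondary 14C15, 14C35.}
\keywords{Finite projective dimension, support, perfect complex, Chow group,
Cohen--Macaulay ring, isolated singularity.}

\begin{abstract}
We determine which closed subsets of an isolated Cohen--Macaulay singularity
are supports of finitely generated modules of finite projective dimension. The
only obstruction lies in the rational Chow group: a proper irreducible subset
is such a support exactly when its class is torsion. The proof rests on a
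criterion for a coherent sheaf to extend across a complete intersection to a
module of finite projective dimension, valid over any Cohen--Macaulay ring. For
cones we also treat graded modules, where the answer is different.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm)$ be a Noetherian local ring. We call a closed subset
$Y\subset\Spec R$ \emph{realizable} if it is the support of a finitely
generated module of finite projective dimension. If $R$ is regular, every
closed subset is realizable. Over any ring, every closed subset is the support
of a perfect complex, for instance a Koszul complex. The problem is to describe
the realizable subsets when $R$ is singular.

The extreme cases are classical. A realizable subset containing a component of
$\Spec R$ is the whole of $\Spec R$, by Auslander and Buchsbaum~\cite{AB}. Over
a Cohen--Macaulay ring, MacRae's theorem~\cite{Mc} shows that the realizable
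subsets of pure codimension one are the hypersurfaces $V(g)$. The closed point
is realizable if and only if $R$ is Cohen--Macaulay, by the intersection
theorem~\cite{PS,R1}. In between, Peskine and Szpiro~\cite{PS,PS2} proposed
conjectures to the effect that realizable subsets behave like complete
intersections, and proved them for graded modules. These conjectures were
recently disproved in general by Ma~\cite{Ma}. To our knowledge, no description
of the realizable subsets in intermediate codimension was known, even for
isolated singularities.

There is one evident constraint. A torsion module with a finite free resolution
has class zero in the Grothendieck group, which gives a relation in the Chow
group $A_*(R)_\Q$. Our main result, Theorem~\ref{thm_main}, shows that for
isolated singularities there is no other. Suppose that $R$ is a
Cohen--Macaulay quotient of a regular local ring, regular away from~$\fm$. Let
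$Y$ be a non-empty proper closed subset, with components $Y_1,\ldots,Y_s$. Then
\emph{$Y$ is realizable if and only if there is a relation}
\[ m_1[Y_1]+\cdots+m_s[Y_s]=[Z]\quad\text{in }A_*(R)_\Q, \]
\emph{with all $m_i>0$ and $Z$ a cycle whose support is nowhere dense in~$Y$.}
Thus every closed subset of an isolated quotient singularity is realizable. On
the cone over a quartic surface, the line over a point is realizable exactly
when the point represents the Beauville--Voisin class.

The criterion also holds for non-isolated singularities, provided that $Y$
contains a complete intersection through the singular locus. Without some such
condition it is false, and we do not settle that case; see
Remark~\ref{rk_limits}. For the cone over a smooth polarized variety $(X,h)$,
Theorem~\ref{thm_cone} compares graded and ungraded modules. The cone over a
subvariety $V$ is realizable when $[V]$ is divisible by $h$, but it is realized
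by a graded module only when $[V]$ is proportional to a power of~$h$.

The closest earlier work is that of Roberts and Srinivas~\cite{RS} on modules
of finite length and finite projective dimension. We take two ideas from it:
to produce perfect complexes from the localization theorem of Thomason and
Trobaugh~\cite{TT}, and to shorten them by mapping cones with quotients by
regular sequences. The second idea is also developed in~\cite{FH,SS}. In our
setting, the complex has homology outside the complete intersection on which
the cones are taken, and this homology has to be left unchanged. The outcome is
the extension criterion of Theorem~\ref{thm_ext}.

Section~\ref{sec_prelim} collects the facts we need on perfect complexes and
cycles. The extension criterion is proved in Section~\ref{sec_ext}. In
Section~\ref{sec_supp}, we deduce the classification and work out examples.

\section{Perfect complexes, local cohomology and Chow groups}
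\label{sec_prelim}

\subsection{Perfect complexes}

All rings are Noetherian, and all modules are finitely generated. Complexes are
indexed homologically, so that $E[j]$ is the module $E$ placed in degree~$j$.
Morphisms of complexes are taken in the derived category. For a perfect complex
$C$ over a ring $R$, let $C^\vee=\RHom_R(C,R)$.

Over a local ring $(A,\fn)$, let $\pd C$ be the largest degree in which the
minimal free model of $C$ is non-zero. The smallest such degree is that of the
lowest homology of~$C$. Dualizing the minimal model, we get
\begin{equation}\label{eq_dual}
\pd C\le m\iff H_i(C^\vee)=0\text{ for all }i<-m.
\end{equation}
We also use the Auslander--Buchsbaum formula for complexes~\cite{Fo,Iy}, in the
following form. Suppose that $A$ is Cohen--Macaulay of dimension $n$, and that
$H_i(C)=0$ for $i>j$. Then
\begin{equation}\label{eq_AB}
\pd C\le j+n,\text{ with equality if and only if }\fn\in\Ass H_j(C).
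\end{equation}

For an open subset $U\subset\Spec R$, let $K_0(U)$ be the Grothendieck group of
perfect complexes on~$U$. A coherent sheaf whose stalks have finite projective
dimension is a perfect complex, so it has a class in this group.

\begin{thm}[{Thomason--Trobaugh~\cite[5.2.2]{TT}}]\label{thm_TT}
A perfect complex on $U$ is isomorphic to the restriction of a perfect complex
over $R$ if and only if its class lies in the image of $K_0(R)\to K_0(U)$.
\end{thm}

\subsection{Complete intersections}\label{sec_ci}

By a \emph{complete intersection} in $\Spec R$ we mean a closed subset
$W=V(a_1,\ldots,a_c)$ defined by a regular sequence, with $c\geq1$. Put
\[ U=\Spec R\setminus W,\qquad \fa_t=(a_1^t,\ldots,a_c^t),\qquad B_t=R/\fa_t.\]
The Koszul resolution shows that $\fa_t$ and $B_t$ are perfect, and that
$B_t^\vee\cong B_t[-c]$.

The ideals $\fa_t$ are cofinal with the powers of $\fa_1$. Hence, for a bounded
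complex of modules $D$, the standard description of local cohomology~\cite{Ha}
gives
\begin{equation}\label{eq_lim}
\HH^q(U,D)=\varinjlim_t\Ext^q_R(\fa_t,D).
\end{equation}
If $C$ is perfect, applying this to $C^\vee\otimes^L D$ yields
\begin{equation}\label{eq_hom}
\Hom_U(C|_U,D|_U)=\varinjlim_t\Hom_R(\fa_t\otimes^L C,D).
\end{equation}

\begin{lem}\label{lem_cover}
Let $D$ be a bounded complex of modules with $\HH^{-i}(U,D)=0$. Then for some
$s$ and $t$, there is a morphism $B_t^{\oplus s}[i]\to D$ which is surjective
on~$H_i$.
\end{lem}
\begin{proof}
By~\eqref{eq_lim}, the sequences $0\to\fa_t\to R\to B_t\to0$ induce an exact
sequence
\[ \varinjlim_t\Hom_R(B_t[i],D)\to H_i(D)\to\HH^{-i}(U,D).\]
The first map evaluates a morphism on $1\in B_t$. Lift a finite set of
generators of $H_i(D)$ to a common stage of the limit.
\end{proof}

\subsection{Cycles}\label{sec_cycles}

Let $R$ be a quotient of a regular local ring. Write $G_0(R)$ for the
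Grothendieck group of $R$-modules, and $A_*(R)=\bigoplus_iA_i(R)$ for the Chow
group of $\Spec R$, graded by dimension. The singular Riemann--Roch
theorem~\cite[\S18.3, \S20.1]{Fu} provides an isomorphism
\[ \tau\colon G_0(R)_\Q\to A_*(R)_\Q \]
such that for every prime $\fp$,
\begin{equation}\label{eq_tau}
\tau[R/\fp]\in[V(\fp)]+\sum_{\fq\supsetneq\fp}\Q\,[V(\fq)].
\end{equation}
Similarly, for a smooth projective variety $X$, the Chern character is an
isomorphism $K_0(X)_\Q\to\CH^*(X)_\Q$. For a subvariety $V\subset X$, the
difference $\ch(\OO_V)-[V]$ is a combination of classes of proper subvarieties
of~$V$.

\section{Extending sheaves across a complete intersection}
\label{sec_ext}

Throughout this section, $R$ is a Cohen--Macaulay ring, not necessarily local,
and $W\subset\Spec R$ is a complete intersection with complement~$U$. We keep
the notation of Section~\ref{sec_ci}.

\subsection{Homology in negative degrees}

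Suppose that a perfect complex restricts on $U$ to a sheaf~$\F$. Its homology
in negative degrees is supported on~$W$. However, it can map non-trivially to
the higher cohomology of $\F$, so Lemma~\ref{lem_cover} does not apply
directly. We first pass to a complex which maps to a module.

\begin{prop}\label{prop_neg}
Let $\F$ be a coherent sheaf on $U$ which is isomorphic to the restriction of a
perfect complex over~$R$. Then there is a perfect complex $C$ over $R$ with
$C|_U\cong\F$ and $H_i(C)=0$ for all $i<0$.
\end{prop}
\begin{proof}
Choose a perfect complex $P$ and a module $N$, both restricting to $\F$ on~$U$.
By~\eqref{eq_hom}, the isomorphism $P|_U\cong N|_U$ comes from a morphism
$C\to N$, where $C=\fa_t\otimes^LP$ for some~$t$. We obtain an exact triangle
\begin{equation}\label{eq_tri}
L\to C\to N\to L[1]
\end{equation}
in which $C$ is perfect and $L|_U=0$.

Suppose that the lowest non-zero homology of $L$ is in degree $i<0$. By
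Lemma~\ref{lem_cover}, there is a morphism $B_{t'}^{\oplus s}[i]\to L$ which is
surjective on~$H_i$. Let $L'$ be its cone, and let $C'$ be the cone of the
composite $B_{t'}^{\oplus s}[i]\to C$. The octahedral axiom gives an exact
triangle
\[ L'\to C'\to N\to L'[1].\]
Here $C'$ is perfect, $L'|_U=0$, and $L'$ has no homology in degrees $\le i$.
After finitely many such steps, we reach a triangle~\eqref{eq_tri} in which $L$
has no homology in negative degrees. The same is then true of~$C$.
\end{proof}

\subsection{Homology in positive degrees}

The next step is to embed the top homology of a perfect complex into a module
of finite projective dimension, by means of a morphism of complexes. We begin
at a single prime.

\begin{lem}\label{lem_local}
Let $(A,\fn)$ be a Cohen--Macaulay local ring with system of parameters
$a_1,\ldots,a_n$, where $n\geq 1$, and put $E_t=A/(a_1^t,\ldots,a_n^t)$. Let
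$C$ be a perfect complex over $A$ with $H_i(C)=0$ for $i>j$. Then for some $s$
and $t$, there is a morphism
\[ \beta\colon C\to E_t^{\oplus s}[j] \]
such that $\fn$ is not an associated prime of $\ker H_j(\beta)$.
\end{lem}
\begin{proof}
Let $U'=\Spec A\setminus\{\fn\}$. We first show that
\begin{equation}\label{eq_van}
\HH^{j+n}(U',C^\vee)=0.
\end{equation}
Let $\fq$ be a prime in the support of $H_{-q}(C^\vee)$.
Applying~\eqref{eq_dual} and~\eqref{eq_AB} over $A_\fq$ gives
$q\le j+\hgt\fq$, and hence $\dim A/\fq\le j+n-q$. So the support of
$H_{-q}(C^\vee)$ in $U'$ is empty or has dimension less than $j+n-q$. By
Grothendieck's vanishing theorem,
\[ H^p(U',H_{-q}(C^\vee))=0\quad\text{whenever }p+q\ge j+n.\]
The hypercohomology spectral sequence now gives~\eqref{eq_van}.

By~\eqref{eq_van} and Lemma~\ref{lem_cover}, there is a morphism
\[ E_t^{\oplus s}[-j-n]\to C^\vee \]
which is surjective on $H_{-j-n}$. Let $D$ be its cone. By~\eqref{eq_dual}
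and~\eqref{eq_AB}, the complex $C^\vee$ has no homology in degrees below
$-j-n$. Thus $H_i(D)=0$ for $i\le-j-n$, and~\eqref{eq_dual} shows that
$\pd D^\vee<j+n$.

Since $E_t^\vee\cong E_t[-n]$, the dual triangle reads
\[ D^\vee\to C\xrightarrow{\ \beta\ }E_t^{\oplus s}[j]\to D^\vee[1].\]
It shows that $H_i(D^\vee)=0$ for $i>j$, and that
$H_j(D^\vee)=\ker H_j(\beta)$. The claim follows from the equality case
of~\eqref{eq_AB}, applied to~$D^\vee$.
\end{proof}

\begin{prop}\label{prop_pos}
Let $C$ be a perfect complex over $R$ such that $H_i(C)=0$ for $i>j$, and
$H_j(C)$ is supported on~$W$. Then there are a module $E$ of finite projective
dimension, supported on $W$, and a morphism $C\to E[j]$ which is injective
on~$H_j$.
\end{prop}
\begin{proof}
Let $\fp\in\Ass H_j(C)$ have height~$n$. Since $\fp\in W$ and $R$ is
Cohen--Macaulay, the sequence defining $W$ extends to a regular sequence
$a_1,\ldots,a_n$ in~$\fp$. This sequence is a system of parameters of~$R_\fp$.
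Apply Lemma~\ref{lem_local} to~$C_\fp$.

As $C$ is perfect, morphisms out of $C$ commute with localization. After
multiplication by a unit of $R_\fp$, the morphism given by the lemma is
therefore the localization of a morphism
\[ \beta(\fp)\colon C\to E(\fp)[j],\qquad
E(\fp)=\bigl(R/(a_1^t,\ldots,a_n^t)\bigr)^{\oplus s}.\]
The module $E(\fp)$ has finite projective dimension and is supported on $W$,
and $\fp$ is not associated to $\ker H_j(\beta(\fp))$.

Let $E$ be the direct sum of the $E(\fp)$ over the finite set $\Ass H_j(C)$,
and let $\beta\colon C\to E[j]$ have components $\beta(\fp)$. An associated
prime $\fp$ of $\ker H_j(\beta)$ would be associated both to $H_j(C)$ and to
$\ker H_j(\beta(\fp))$. There is no such prime, so $\ker H_j(\beta)=0$.
\end{proof}

\subsection{The extension criterion}

\begin{thm}\label{thm_ext}
Let $R$ be a Cohen--Macaulay ring, and $U\subset\Spec R$ the complement of a
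complete intersection~$W$. Let $\F$ be a coherent sheaf on $U$ whose stalks
have finite projective dimension. Then $\F$ is the restriction of an
$R$-module of finite projective dimension if and only if $[\F]$ lies in the
image of $K_0(R)\to K_0(U)$.
\end{thm}
\begin{proof}
A finite projective resolution shows that the condition is necessary. Assume
that it holds. By Theorem~\ref{thm_TT} and Proposition~\ref{prop_neg}, there is
a perfect complex $C$ with $C|_U\cong\F$ and no homology in negative degrees.

Suppose that the top homology of $C$ is in degree $j\ge1$. It is supported on
$W$, so Proposition~\ref{prop_pos} provides an exact triangle
\[ C'\to C\to E[j]\to C'[1] \]
in which $H_j(C)\to E$ is injective. The complex $C'$ is perfect, it restricts
to $\F$, and it has no homology in degrees $\ge j$. Moreover,
$H_i(C')\cong H_i(C)$ for $i\le j-2$, so it has no homology in negative
degrees. Descending induction on $j$ gives a perfect complex restricting to
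$\F$ with homology in degree zero only. This homology is the required module.
\end{proof}

There is a graded counterpart. Let $S$ be a standard graded Cohen--Macaulay
algebra over an algebraically closed field, such that $X=\Proj S$ is a smooth
variety of positive dimension. Let $\Lambda\subset K_0(X)$ be the subgroup
generated by the classes of the sheaves $\OO_X(e)$, for $e\in\Z$.

\begin{prop}\label{prop_graded}
A coherent sheaf $\F$ on $X$ is the sheaf associated to a graded $S$-module of
finite projective dimension if and only if $[\F]\in\Lambda$.
\end{prop}
\begin{proof}
Again, only sufficiency needs proof. Let $W\subset\Spec S$ be the vertex,
defined by a homogeneous system of parameters. Let $\D\subset D^b(X)$ be the
full subcategory of objects isomorphic to the sheafification of a graded
perfect complex over~$S$. By the degree zero part of~\eqref{eq_hom}, every
morphism in $\D$ comes from a morphism of graded perfect complexes. So $\D$ is
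a triangulated subcategory.

Let $\G$ be a coherent sheaf on $X$. Truncating a graded free resolution at
length $l\geq\dim X$ gives an object of $\D$ with homology $\G$ in degree zero,
and no other homology except in degree~$l$. Since $\Ext^{l+1}_X$ vanishes on
coherent sheaves, $\G$ is a direct summand of this object. Hence $\D$ is dense
in $D^b(X)$, meaning that every object of $D^b(X)$ is a summand of an object
of~$\D$.

By Thomason's theorem~\cite[Theorem 2.1]{Th}, an object belongs to a strictly
full dense triangulated subcategory if and only if its class comes from the
Grothendieck group of that subcategory. Thus $[\F]\in\Lambda$ implies
$\F\in\D$.

Now repeat the proofs of Proposition~\ref{prop_neg} and Theorem~\ref{thm_ext},
with $N$ graded and $C\to N$ of degree zero. The morphisms supplied by
Lemma~\ref{lem_cover} and Proposition~\ref{prop_pos} have as source or target a
sum of shifted copies of the graded modules~$B_t$. Replace each of their
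components by the finite collection of its homogeneous parts. This preserves
surjectivity on homology in the first case, and injectivity in the second.
After twisting the copies of $B_t$, all morphisms have degree zero, so the
resulting module is graded.
\end{proof}

\section{The classification of supports}
\label{sec_supp}

\subsection{The criterion in the Chow group}

Let $R$ be a Cohen--Macaulay quotient of a regular local ring. For a closed
subset $Y\subset\Spec R$, let $Y'$ be the set of primes in $Y$ which are not
generic points of components of~$Y$. Put
\[ N(Y)=\sum_{\fq\in Y'}\Q\,[V(\fq)]\subset A_*(R)_\Q. \]
The set $Y'$ is stable under specialization. So~\eqref{eq_tau} and induction on
dimension give
\begin{equation}\label{eq_N}
N(Y)=\sum_{\fq\in Y'}\Q\,\tau[R/\fq].
\end{equation}

\begin{lem}\label{lem_sign}
For $\fq\in Y'$, the element $-[R/\fq]\in G_0(R)$ is the class of a module with
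support contained in~$Y$.
\end{lem}
\begin{proof}
Choose a prime $\fp\in Y$ with $\fp\subsetneq\fq$, and an element
$x\in\fq\setminus\fp$. Multiplication by $x$ is injective on $R/\fp$, so
$[R/(\fp+xR)]=0$. Hence the module $\fq/(\fp+xR)$ has class $-[R/\fq]$. It is
supported in $V(\fp)$.
\end{proof}

\begin{thm}\label{thm_main}
Let $(R,\fm)$ be a Cohen--Macaulay quotient of a regular local ring. Let
$Y\subsetneq\Spec R$ be a non-empty closed subset, with irreducible components
$Y_1,\ldots,Y_s$. Assume that $R$ is regular away from $\fm$ or, more
generally, away from some complete intersection $W\subset Y$. Then $Y$ is
realizable if and only if there are positive integers $m_i$ with
\begin{equation}\label{eq_crit}
m_1[Y_1]+\cdots+m_s[Y_s]\in N(Y).
\end{equation}
\end{thm}
\begin{proof}
A system of parameters exhibits $\{\fm\}$ as a complete intersection contained
in $Y$. So the first hypothesis is a case of the second. Write $Y_i=V(\fp_i)$.
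By~\eqref{eq_tau},
\begin{equation}\label{eq_cong}
\tau[R/\fp_i]\equiv[Y_i]\pmod{N(Y)}.
\end{equation}

Suppose that $M$ has finite projective dimension and support~$Y$. Localizing a
finite free resolution of $M$ at a prime outside $Y$, we see that the
alternating sum of its ranks is zero. So $[M]=0$ in $G_0(R)$. In a prime
filtration of $M$, each $R/\fp_i$ occurs a positive number $m_i$ of times, and
the other quotients are of the form $R/\fq$ with $\fq\in Y'$. Applying $\tau$,
and using~\eqref{eq_N} and~\eqref{eq_cong}, we obtain~\eqref{eq_crit}.

Conversely, assume~\eqref{eq_crit}. By~\eqref{eq_N}, \eqref{eq_cong} and the
injectivity of $\tau$, the class $\sum m_i[R/\fp_i]$ in $G_0(R)_\Q$ is a
rational combination of the classes $[R/\fq]$ with $\fq\in Y'$. Multiply by a
positive integer which clears denominators and torsion. This gives a relation
\[ \sum_i m_i'[R/\fp_i]+\sum_{\fq\in Y'}n_\fq[R/\fq]=0 \]
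in $G_0(R)$, with all $m_i'>0$ and finitely many non-zero integers~$n_\fq$.
Using Lemma~\ref{lem_sign} for the terms with $n_\fq<0$, we find a module $M_0$
with support exactly $Y$ and with $[M_0]=0$.

The scheme $U=\Spec R\setminus W$ is regular. So all coherent sheaves on $U$
are perfect, and restriction defines a homomorphism $G_0(R)\to K_0(U)$. The
sheaf $M_0|_U$ therefore has class zero. By Theorem~\ref{thm_ext}, it extends
to a module $M_1$ of finite projective dimension. The module $M_1\oplus B_1$
has finite projective dimension, and its support is $(Y\cap U)\cup W=Y$.
\end{proof}

\begin{cor}\label{cor_iso}
Let $R$ be a Cohen--Macaulay quotient of a regular local ring, of dimension
$d\ge2$, regular away from its closed point.

\noindent (i) A closed subset of pure dimension $e<d$, with components $Y_i$,
is realizable if and only if $\sum m_i[Y_i]=0$ in $A_e(R)_\Q$ for some positive
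integers~$m_i$. In particular, a proper irreducible closed subset is realizable
if and only if its class is torsion.

\noindent (ii) All closed subsets of $\Spec R$ are realizable if and only if
$A_e(R)_\Q=0$ for every $e<d$.
\end{cor}
\begin{proof}
In (i), the subspace $N(Y)$ is spanned by classes of dimension less than~$e$.
So~\eqref{eq_crit} holds only if its left hand side vanishes.

In (ii), necessity follows from~(i). For sufficiency, $R$ is a normal domain by
Serre's criterion, so all components of a proper closed subset have dimension
less than~$d$. Thus~\eqref{eq_crit} holds. The whole spectrum is the support
of~$R$.
\end{proof}

\begin{ex}
Let a finite group $\Gamma$ act linearly on $\C^d$, freely away from the
origin, with $d\geq 2$. The ring $R=\C[[z_1,\ldots,z_d]]^\Gamma$ is
Cohen--Macaulay. Push-forward of cycles from $\Spec\C[[z_1,\ldots,z_d]]$ is
surjective with rational coefficients, and the rational Chow groups of a
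regular local ring vanish below the top dimension. By
Corollary~\ref{cor_iso}(ii), every closed subset of $\Spec R$ is realizable.
\end{ex}

\subsection{Cones and graded modules}

Let $S$ and $X$ be as in Proposition~\ref{prop_graded}. Put $h=c_1(\OO_X(1))$,
and let $R$ be the local ring of $\Spec S$ at the vertex.
By~\cite[Theorem 1.3]{Ku}, taking cones gives an isomorphism
\begin{equation}\label{eq_cone}
\CH^*(X)_\Q/h\cdot\CH^*(X)_\Q\cong A_*(R)_\Q.
\end{equation}

\begin{thm}\label{thm_cone}
Let $V\subset X$ be an irreducible subvariety of codimension $c\ge1$.

\noindent (i) The cone over $V$ is realizable over $R$ if and only if
$[V]\in h\cdot\CH^{c-1}(X)_\Q$.

\noindent (ii) The cone over $V$ is the support of a graded $S$-module of
finite projective dimension if and only if $[V]\in\Q\,h^c$.
\end{thm}
\begin{proof}
Statement (i) follows from Corollary~\ref{cor_iso}(i) and~\eqref{eq_cone}.

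We turn to (ii). The Chern character identifies $\Lambda_\Q$ with $\Q[h]$.
Given a graded module as in the statement, the associated sheaf has class in
$\Lambda$, and its $\ch_c$ is a positive multiple of~$[V]$. So the condition is
necessary.

Now suppose that $[V]\in\Q\,h^c$, and put $v=\dim V$. For $-1\le w<v$, let
$N_w\subset K_0(X)_\Q$ be spanned by the classes of sheaves supported in $V$ in
dimension at most~$w$; in particular $N_{-1}=0$. By Section~\ref{sec_cycles}
and induction on $w$, the space $\ch(N_w)$ is spanned by the classes of
subvarieties of $V$ of dimension at most~$w$. The hypothesis therefore gives
\begin{equation}\label{eq_OV}
[\OO_V]\in\Lambda_\Q+N_{v-1}.
\end{equation}
Let $P\subset K_0(X)_\Q$ be the convex cone generated by the subspace
$\Lambda_\Q$ and the classes of sheaves supported in~$V$. We show by induction
on $w<v$ that $N_w\subset P$. The case $w=-1$ is trivial. For the inductive
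step, it is enough to show that $-[\OO_Z]\in P$ for each irreducible subvariety
$Z\subset V$ of dimension~$w$.

Choose $e$ such that $Z$ is cut out by forms of degree~$e$. Then $v-w$ general
forms of degree $e$ vanishing on $Z$ cut $V$ in a set of pure dimension~$w$.
Call its components $Z=Z_1,\ldots,Z_r$. Put $\lambda=1-[\OO_X(-e)]$. The Koszul
complex of these forms on $\OO_V$ shows that
\[ \lambda^{v-w}[\OO_V]\equiv\sum_{i=1}^r\mu_i[\OO_{Z_i}]\pmod{N_{w-1}}.\]
Here $\mu_i$ is the multiplicity of a system of parameters of the local ring of
$V$ at $Z_i$, so $\mu_i>0$.

Multiplication by $\lambda$ preserves $\Lambda_\Q$ and sends each $N_l$
into~$N_{l-1}$. So~\eqref{eq_OV} implies
$\lambda^{v-w}[\OO_V]\in\Lambda_\Q+N_{w-1}$. Combining the two relations,
\[ -\mu_1[\OO_Z]\in\sum_{i\geq2}\mu_i[\OO_{Z_i}]+\Lambda_\Q+N_{w-1}\subset P,\]
which completes the induction.

It now follows from~\eqref{eq_OV} that $-[\OO_V]\in P$. Clearing denominators
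and torsion, we obtain an integer $m>0$ and a sheaf $\G$ supported in $V$ such
that $[\OO_V^{\oplus m}\oplus\G]\in\Lambda$. By Proposition~\ref{prop_graded},
this sheaf comes from a graded module of finite projective dimension. The
support of that module is the cone over~$V$.
\end{proof}

\subsection{Examples}

In the examples below, the ground field is~$\C$.

\begin{ex}
Let $X=\Gr(2,6)$ in its Pl\"ucker embedding, so that $\dim R=9$. The Chow
groups of $X$ agree with its cohomology, and have ranks
\[ 1,\ 1,\ 2,\ 2,\ 3,\ 2,\ 2,\ 1,\ 1.\]
By the Hard Lefschetz theorem and~\eqref{eq_cone}, the group $A_*(R)_\Q$ is
non-zero only in codimensions $0$, $2$ and~$4$. Hence every irreducible closed
subset of $\Spec R$ of codimension different from $2$ and $4$ is realizable.

In particular, the cones over the two Schubert varieties of codimension three
are realizable. Neither is the support of a graded module of finite projective
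dimension, since $h^3=\sigma_3+2\sigma_{2,1}$. So a conical set can be the
support of a module of finite projective dimension without being the support of
a graded one.
\end{ex}

\begin{ex}
Let $X\subset\PP^5$ be a smooth quadric. Then $A_3(R)_\Q$ is one-dimensional,
generated by the cone $\Pi$ over any plane in~$X$. Thus $\Pi$ is not
realizable. Let $H$ be the cone over a hyperplane section not containing this
plane; we have $[H]=0$.

If the section is smooth, all three-dimensional cycles on $H$ have torsion
class, and $\Pi\cup H$ is not realizable. If the section is singular, it
contains planes. Then $[\Pi]\in N(\Pi\cup H)$, and $\Pi\cup H$ is realizable.
So the term $N(Y)$ in~\eqref{eq_crit} cannot be omitted.
\end{ex}

\begin{ex}
Let $X\subset\PP^3$ be a smooth quartic. By Beauville and Voisin~\cite{BV}, all
points lying on rational curves in $X$ have the same class $c_X\in\CH_0(X)$,
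and every product of two divisors is a multiple of~$c_X$. By
Theorem~\ref{thm_cone}, the line over a point $x\in X$ is realizable if and
only if
\[ [x]=c_X\quad\text{in }\CH_0(X)_\Q.\]
This holds for every point on a rational curve. By Mumford's theorem~\cite{Mu},
it fails for a very general point.
\end{ex}

\begin{rk}\label{rk_limits}
The hypotheses of Theorem~\ref{thm_main} cannot simply be removed. If $R$ is
not Cohen--Macaulay, the closed point has torsion class but is not realizable.

For the hypothesis on the singular locus, take $R=k[[x,y,t]]/(xy)$ and
$Y=V(y,t)$. This is the divisor of $t$ on the component $V(y)$, so $[Y]=0$. If
$Y$ were realizable, MacRae's theorem would give $Y=V(g)$ for some~$g$. But
$V(g)$ meets the component $V(x)$ in dimension at least one, while $Y$ meets it
only in the closed point. So for general singularities there are further
obstructions, which we have not determined. We also do not know whether the
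module in Theorem~\ref{thm_main} can always be chosen cyclic.
\end{rk}

\end{document}
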